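\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\g}{\mathfrak g}
\newcommand{\F}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\rsc}{\rho_{\mathrm{sc}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
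\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}

\title{Bulk universality with the optimal exponent\\ for the addition of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H=VXV^*+UYU^*$, where $X,Y$ are deterministic and $V,U$ are independent Haar orthogonal or unitary $N\times N$ matrices. We show that the bulk statistics of $H$ agree with those of the GOE or GUE up to an error $N^{-1+\eps}$. The gaps around any prescribed bulk index, $N^{1-\eps}$ of them at once, can be coupled to Gaussian gaps with this precision. The correlation functions at a fixed energy obey the same bound, and for them the exponent is optimal. We assume only that $X,Y$ are bounded and that their spectral measures converge to limits other than point masses. One energy has to be excluded for one family of limits, and universality can fail there. The proof interpolates between $H$ and the Gaussian ensemble. Its main step shows that the conditional expectation of the velocity of an eigenvalue is a smooth function of that eigenvalue.
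\end{abstract}

\section{Introduction}

The spectrum of a sum of two Hermitian matrices depends on the relative position of their eigenvectors. The standard model for a typical position is
\[
H=VXV^*+UYU^*,
\]
with $X,Y$ deterministic and $V,U$ independent and Haar distributed on the orthogonal group ($\beta=1$) or the unitary group ($\beta=2$). We ask how close the local eigenvalue statistics of $H$ are to those of the Gaussian ensembles.

By Voiculescu's theorem \cite{Vo}, the eigenvalue density of $H$ is approximated by the free convolution of the spectral measures of $X$ and $Y$. Pastur and Vasilchuk \cite{PV} gave a proof by resolvents, and Kargin \cite{Ka} reached polynomially small scales. Bao, Erd\H os and Schnelli \cite{BES1,BES2,BES3} proved the local law in the bulk on the optimal scale. For the edge we refer to Ji and Park \cite{JP}.

Bulk universality was proved by Che and Landon \cite{CL}, both for the gaps at a fixed index and for the correlation functions at a fixed energy. They compare a diffusion on the group with Dyson Brownian motion and then apply \cite{LSY}. Their error is $N^{-c}$ for a small unspecified $c>0$. They require the limiting measure of $Y$ to have a continuous density with controlled decay at the edges. The eigenvalues of $Y$ must lie within $N^{-1+o(1)}$ of its quantiles, and the spectral measure of $X$ must converge at a polynomial speed.

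Sharp rates of bulk universality are harder to obtain than universality itself. For Wigner matrices whose entries take sufficiently many values, Zhang \cite{Zh}, building on Bourgade \cite{Bo}, proved the rate $N^{-1/2+\eps}$ for a single gap and conjectured $N^{-1+\eps}$. The latter rate is known for the gaps of $\beta$-ensembles and of perturbative several-matrix models, by the transport method of Bekerman, Figalli and Guionnet \cite{BFG,FG}; see also Shcherbina \cite{Sh}. The characterization of the sine processes by loop equations, due to Bourgade and Huang \cite{BH}, gives fixed-energy universality in non-perturbative situations such as polynomials of Wigner matrices \cite{GHW}. Its conclusion is convergence in law, without a rate and without the labels of the eigenvalues.

We prove both statements of \cite{CL} with the error $N^{-1+\eps}$, in both symmetry classes. The statement about gaps is strengthened to a coupling of $N^{1-\eps}$ consecutive gaps. None of the regularity assumptions on $X$ and $Y$ is needed.

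Our method is a local form of transport. As in \cite{BFG,FG}, the law of the eigenvalues is moved to the Gaussian one by a smooth velocity field. In \cite{FG} smoothness comes from an expansion of group integrals in a small coupling constant, in the spirit of \cite{CGM}. Our model has no such constant, and the small parameter is instead the width of a spectral window. To exploit it we prove a form of eigenstate thermalization in operator norm, on scales just below the global one. That step uses chains of resolvents with centered observables, an idea of Cipolloni, Erd\H os and Schr\"oder \cite{CES}, together with a change of variables going back to Haagerup \cite{Ha}. At a fixed energy we use, as in \cite{BEYY}, that a mesoscopic linear statistic acts on the local configuration as a Gaussian shift. We use neither Dyson Brownian motion nor a local law for $H$ on short scales.

Section \ref{sec:main} contains the assumptions, the results and a sketch of the proof. Section \ref{sec:est} collects estimates on large scales. In Section \ref{sec:int} we analyze the interpolation and prove the main results, using a smoothness theorem which is proved in Section \ref{sec:smooth}.

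\section{Model and main results}\label{sec:main}

\subsection{Definition of the model and assumptions}

Let $X,Y$ be real diagonal matrices with empirical spectral measures $\mu_X,\mu_Y$, and let $\la_1\le\dots\le\la_N$ be the eigenvalues of $H$.

\begin{ass}\label{ass}
The norms $\|X\|,\|Y\|$ are bounded uniformly in $N$. The measures $\mu_X,\mu_Y$ converge weakly to $\mu_1,\mu_2$, and neither limit is a point mass.
\end{ass}

Write $m_\nu(z)=\int(x-z)^{-1}\dd\nu(x)$ and $\mu=\mu_1\boxplus\mu_2$. We call $E$ a \emph{bulk energy} if $m_\mu(E+\ii\eta)$ converges to a point of the open upper half plane $\C^+$ as $\eta\downarrow0$. These are the energies where the density $\rho$ of $\mu$ is positive and finite; see \cite{Bel,BES1}. We call $E$ \emph{exceptional} if $\mu_1$ consists of two atoms, $\mu_2$ is a translate of $\mu_1$, and $2E$ is the sum of the four atoms. From now on $I$ is a compact interval of bulk energies, none of them exceptional.

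Since no speed of convergence is assumed, the eigenvalues have to be rescaled with $\mu_N:=\mu_X\boxplus\mu_Y$. For large $N$ this measure has an analytic density $\rho_N$ near $I$, which converges to $\rho$ (Section \ref{sec:det}). Let $\gamma_j$ be the $j/N$-quantile of $\mu_N$. Let $\la^G_j$ be the eigenvalues of the $N\times N$ GOE ($\beta=1$) or GUE ($\beta=2$), normalized so that the limiting density is $\rsc(x)=\sqrt{(4-x^2)_+}/2\pi$. Let $\gamma_j^G$ be the $j/N$-quantile of $\rsc$.

\subsection{Main results}

Define the normalized gaps
\[
\Delta_j=N\rho_N(\gamma_j)(\la_{j+1}-\la_j),\qquad \Delta_j^G=N\rsc(\gamma^G_j)(\la^G_{j+1}-\la^G_j).
\]

\begin{thm}[Gaps]\label{thm:gap}
Suppose Assumption \ref{ass} holds, and fix $\eps,\kappa,D>0$. The following holds for large $N$. Whenever $\gamma_i\in I$ and $\kappa N\le i'\le(1-\kappa)N$, the two spectra can be coupled so that
\[
\mathbb P\Big[\max_{|j|\le N^{1-\eps}}\big|\Delta_{i+j}-\Delta^G_{i'+j}\big|>N^{-1+\eps}\Big]\le N^{-D}.
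\]
\end{thm}

In particular, the expectations of a bounded function of these gaps, Lipschitz for the supremum norm, differ by $O(N^{-1+\eps})$. The coupling also compares the smallest and the largest of these gaps.

For $O\in C_c^\infty(\R^k)$, the rescaled $k$-point function tested against $O$ is
\[
\mathcal O_H(E)=\E\sum_{j_1,\dots,j_k\text{ distinct}}O\big(N\rho_N(E)(\la_{j_1}-E),\dots,N\rho_N(E)(\la_{j_k}-E)\big).
\]
Define $\mathcal O_G(E')$ in the same way from $\la_j^G$ and $\rsc$.

\begin{thm}[Fixed energy]\label{thm:fe}
Suppose Assumption \ref{ass} holds, and fix $\eps,\kappa>0$, $k\ge1$ and $O\in C_c^\infty(\R^k)$. For large $N$,
\[
\sup_{E\in I}\ \sup_{|E'|\le2-\kappa}\big|\mathcal O_H(E)-\mathcal O_G(E')\big|\le N^{-1+\eps}.
\]
\end{thm}

\begin{prop}[Sharpness]\label{prop:sharp}
Suppose in addition that $\rho$ is not constant on $I$. Then there are $O\in C_c^\infty(\R)$ and $c>0$ such that $\sup_{E\in I}|\mathcal O_H(E)-\mathcal O_G(0)|\ge c/N$ for large $N$.
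\end{prop}

The exceptional energy cannot be included. If $X=Y$ is a projection of rank at most $N/2$, the nonzero spectrum of $H$ is symmetric about the exceptional energy $1$. The two gaps adjacent to the central gap are then equal almost surely. Point masses must also be excluded, as $X=0$ shows.

We do not remove the factor $N^\eps$ or the bound on the norms, and we prove a lower bound only for the correlation functions.

\subsection{Sketch of proof}

We join $H$ to the Gaussian ensemble by a path $H_s$, each point of which is conditionally a matrix of the same type. The velocity of $\la_j$ is $u_j^*\dot H_su_j$, where $u_j$ is its eigenvector. The fluctuations of this quantity are much larger than the eigenvalue spacing. However, the law of the eigenvalues in a window depends only on the conditional expectation of the velocity given those eigenvalues.

Theorem \ref{thm:poly} states that on a window of width $N^{-c}$ this conditional expectation is a polynomial in $\la_j$, up to an error $N^{-10}$. To prove it we construct vector fields that rotate the eigenvectors of the window relative to the two summands, while keeping its eigenvalues fixed. Each integration by parts along these fields gains a power of the width.

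After unfolding, the polynomial has size $N^{\eps}$ and varies over $N^{1-\eps}$ eigenvalues. Hence each gap moves with speed $N^{-1+2\eps}$, which gives Theorem \ref{thm:gap}. The change of index from $i$ to $i'$ comes from the symmetry of the sum of two projections. The same coupling controls the positions of the eigenvalues relative to a smoothed displacement $S$. We show that $S$ acts as an independent Gaussian shift, and deduce Theorem \ref{thm:fe} by Poisson summation.

\subsection{Notation and standard facts}

We write $\av M=N^{-1}\Tr M$. We write $\xi\prec\xi'$, or $\xi=O_\prec(\xi')$, if $\mathbb P[|\xi|>N^{c}\xi']\le N^{-D}$ for all $c,D>0$ and large $N$. An event of probability at least $1-N^{-D}$ for every $D$ holds \emph{with overwhelming probability}. The relation $\prec$ passes to expectations and conditional expectations of polynomially bounded variables. We fix a small $\mathfrak a>0$ and set
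\[
r=N^{-\mathfrak a},\qquad \delta_l=r^{3+2l},\qquad K_l=N\delta_l .
\]
\emph{A constant $C$ in an exponent never depends on $\mathfrak a$.} Multiplicative constants may do so. It therefore suffices to prove the theorems with errors $N^{-1}r^{-C}$.

We may take $(V,U)\in\GG^2$, where $\GG=SO(N)$ or $U(N)$, and we allow $X,Y$ to be any real symmetric or Hermitian matrices, respectively. Set $A=VXV^*$, $B=UYU^*$ and $G(z)=(H-z)^{-1}$. Let $\g$ be the Lie algebra of $\GG$, with inner product $(M,M')=\re\Tr M^*M'$ and orthonormal basis $e_\alpha$. For $\Omega=(\Omega_1,\Omega_2)\in\g^2$, let $\partial_\Omega$ be the derivative along $(e^{t\Omega_1}V,e^{t\Omega_2}U)$. Put $\partial_\alpha=\partial_{(0,e_\alpha)}$, so that $\partial_\alpha H=[e_\alpha,B]$. Invariance of the Haar measure gives
\begin{equation}\label{ibp}
\E\sum_\alpha\Tr(\partial_\alpha M\,e_\alpha)=0
\end{equation}
for smooth matrix functions $M$. From $\sum_\alpha e_\alpha Me_\alpha=-\frac\beta2\Tr M+(1-\frac\beta2)M^T$ we get
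\begin{equation}\label{contr}
\frac2{\beta N}\sum_\alpha M_1[e_\alpha,F]M_2e_\alpha=\av{M_2}M_1F-\av{FM_2}M_1+\frac{2-\beta}{\beta N}M_1\big((FM_2)^T-FM_2^T\big).
\end{equation}

The Haar measure satisfies a logarithmic Sobolev inequality with constant $O(1/N)$ \cite[Chapter 5]{Me}. Consequently the Laplacian $\sum_\alpha\partial_\alpha^2$ has spectral gap at least $cN$, and
\begin{equation}\label{conc}
f-\E f\prec LN^{-1/2}\qquad\text{if }|\partial_\Omega f|\le L\|\Omega\|_{\HS}.
\end{equation}
For the Gaussian ensembles we use rigidity \cite{EYY}: the norm is at most $3$ with overwhelming probability, and
\begin{equation}\label{rigG}
\sup_x\Big|\#\{j:\la_j^G\le x\}-N\int_{-\infty}^x\rsc\Big|\prec1 .
\end{equation}

A matrix function $M$ is \emph{equivariant} if $M(OV,OU)=OM(V,U)O^*$ for $O\in\GG$. It is \emph{$\ell$-smooth of size $L$} if
\[
\|\partial_{\Omega^1}\cdots\partial_{\Omega^k}M\|\le C_kL\ell^{-k}\qquad\text{for all }k\ge0\text{ and }\|\Omega^j\|\le1,
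\]
where $\|\cdot\|$ is the operator norm. It is \emph{$\ell$-admissible} if it is Hermitian, equivariant and $\ell$-smooth of size $1$ on $\GG^2$, and $\|\partial_\Omega M\|_{\HS}\le C\ell^{-1}\|\Omega\|_{\HS}$. These derivative bounds are preserved by products and by bounded inverses. By Fourier inversion and Duhamel's formula, they hold for $f(H/\ell)$ if $f$ is bounded and $\int|\widehat{f'}(t)|(1+|t|)^k\dd t\le C_k$ for all $k$.

\section{Some estimates}\label{sec:est}

\subsection{Deterministic estimates}\label{sec:det}

Let $\nu_1,\nu_2$ be probability measures on a fixed compact interval, and set $h_k(\om)=-1/m_{\nu_k}(\om)-\om$. Up to a real constant, $h_k$ is the Stieltjes transform of a measure on that interval whose mass is the variance of $\nu_k$ \cite{Ma}. For $z=E+\ii\eta\in\C^+$ the system
\begin{equation}\label{sub}
\om_2=z+h_1(\om_1),\qquad\om_1=z+h_2(\om_2)
\end{equation}
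has a unique solution in $\C^+\times\C^+$ \cite{BB}, and
\[
m:=m_{\nu_1\boxplus\nu_2}(z)=m_{\nu_1}(\om_1)=m_{\nu_2}(\om_2)=(z-\om_1-\om_2)^{-1}.
\]
The functions $a_k(x)=(m(x-\om_k))^{-1}-1$ satisfy
\begin{equation}\label{ak}
\int a_k\,\dd\nu_k=0,\qquad\int a_k^2\,\dd\nu_k=h_k'(\om_k),\qquad\prod_{k=1,2}\int|a_k|^2\dd\nu_k=\prod_{k=1,2}\Big(1-\frac{\eta}{\im\om_k}\Big).
\end{equation}
The Jacobian of \eqref{sub} is $\mathcal J=1-h_1'(\om_1)h_2'(\om_2)$. For bounded $z$ we have $|\om_k|\le C/\eta$, so that \eqref{ak} gives $|\mathcal J|\ge c\eta^2$. With $L_\nu(z)=\int\log(x-z)\dd\nu(x)$ we have
\begin{equation}\label{L}
L_{\nu_1\boxplus\nu_2}(z)=L_{\nu_1}(\om_1)+L_{\nu_2}(\om_2)-\log(z-\om_1-\om_2).
\end{equation}
Indeed, the right side is stationary in $\om_1$ and $\om_2$. Hence both sides have derivative $-m$, and they agree at infinity.

Call $(\nu_1,\nu_2,E)$ \emph{regular} if \eqref{sub} has a solution in $\C^+\times\C^+$ at $z=E$ with $\mathcal J\ne0$. By the implicit function theorem this is an open condition, with the weak topology on the measures. On a compact set of regular triples, $\om_k$ and $m$ extend analytically to a disc of fixed radius around $E$. There they are bounded and depend continuously on the triple, and $\im\om_k$, $\im m$ and $|\mathcal J|$ are bounded below. By \eqref{L}, the distribution function $-\pi^{-1}\im L_{\nu_1\boxplus\nu_2}$ is also analytic near $E$ and continuous in the triple.

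The next lemma is close to the stability theorem of \cite{BES1}.

\begin{lem}\label{lem:reg}
If $E$ is a bulk energy which is not exceptional, then $(\mu_1,\mu_2,E)$ is regular.
\end{lem}
\begin{proof}
Let $z=E+\ii\eta$ with $\eta\downarrow0$. The $\om_k$ stay bounded because $m$ does not tend to $0$, and $\im\om_1+\im\om_2$ has a positive limit. Since the variances are positive, $\im h_k(\om_k)\ge c\im\om_k$. Thus $\im\om_1$ and $\im\om_2$ are comparable, and any limit point solves \eqref{sub} in $\C^+\times\C^+$.

Suppose $\mathcal J=0$. By the Schwarz--Pick lemma, $E+h_1$ and $E+h_2$ are then mutually inverse automorphisms of $\C^+$. So each $\mu_k$ has two atoms, and $h_k(\om)=-x_k+\sigma_k^2/(p_k-\om)$. Here $x_k$ is the mean, $\sigma_k^2$ the variance, and $x_k+p_k$ the sum of the atoms. The two maps are inverse exactly when $\sigma_1=\sigma_2$ and $E=p_1+x_2=p_2+x_1$. This says that $E$ is exceptional.
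\end{proof}

For $0\le s\le\pi/2$, let $\mu_{k,s}$ be the free convolution of the dilation of $\mu_k$ by $\cos s$ with the semicircle law of variance $\frac12\sin^2s$.

\begin{lem}\label{lem:path}
Let $(\mu_1,\mu_2,E)$ be regular and $u=\mu(-\infty,E]$. Then $\mu_{1,s}\boxplus\mu_{2,s}$ has a unique $u$-quantile $E_s$, and the triples $(\mu_{1,s},\mu_{2,s},E_s)$ form a compact set of regular triples.
\end{lem}
\begin{proof}
Let $0<s<\pi/2$ and $t=\sin^2s$, and let $\nu$ be the dilation of $\mu$ by $\cos s$. By \cite{Bi}, the Stieltjes transform $m_s$ of $\mu_{1,s}\boxplus\mu_{2,s}$ extends continuously to $\R$. It satisfies $m_s=m_\nu(\om)$ with $\om=z+tm_s$, and $\int|x-\om|^{-2}\dd\nu\le1/t$. Differentiation shows that $L_{\mu_{1,s}\boxplus\mu_{2,s}}(z)=L_\nu(\om)+tm_s^2/2$.

Suppose $\im m_s(y)=0$ at a $u$-quantile $y$. Then $\om(y)$ is real, and the last identity gives $\nu(-\infty,\om(y)]=u$. So $\om(y)=E\cos s$. But $\nu$ has a positive density at this point, which contradicts $\int|x-\om(y)|^{-2}\dd\nu\le1/t$.

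Hence the density is positive at every $u$-quantile, and the quantile is unique. The same is clear for $s=\pi/2$. For $s>0$ the measures $\mu_{k,s}$ have no atoms, so Lemma \ref{lem:reg} applies. Uniqueness and weak continuity imply that $E_s$ is continuous in $s$.
\end{proof}

\subsection{Global estimates}

In this subsection $X,Y$ are arbitrary bounded matrices, and $\om_k$ solve \eqref{sub} for $\mu_X,\mu_Y$. The argument follows \cite{PV,Ka}.

\begin{prop}\label{prop:glob}
For deterministic $M$ with $\|M\|\le1$ and bounded $z\in\C^+$,
\begin{equation}\label{glob1}
\av{G(z)VMV^*}=\av{(X-\om_1)^{-1}M}+O_\prec(N^{-1}\eta^{-C}).
\end{equation}
The same holds with $U,Y,\om_2$ in place of $V,X,\om_1$. For smooth $f$,
\begin{equation}\label{glob2}
\Tr f(H)-N\int f\,\dd\mu_N\prec\|f\|_{C^C}.
\end{equation}
If $X,Y$ depend on a parameter $s$ and have bounded derivatives, then
\begin{equation}\label{glob3}
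\Tr f'(H)\dot H-N\partial_s\int f\,\dd\mu_N\prec\|f\|_{C^C}.
\end{equation}
\end{prop}
\begin{proof}
Write $M'=VMV^*$. By \eqref{ibp} and \eqref{contr}, applied to $GM'$,
\[
\E\big[\av G\av{BGM'}-\av{GB}\av{GM'}\big]=O(N^{-1}\eta^{-2}).
\]
By \eqref{conc}, each of these traces is within $O_\prec(N^{-1}\eta^{-2})$ of its mean. Set
\[
\hat m=\E\av G,\qquad\hat\om_1=z-\E\av{BG}/\hat m,\qquad\hat\om_2=z-\E\av{AG}/\hat m.
\]
Then $|\hat m|\ge c\eta$ and $z-\hat\om_1-\hat\om_2=1/\hat m$. Using $BG=1-(A-z)G$ we obtain
\[
\E\av{M'(A-\hat\om_1)G}=\av M+O(N^{-1}\eta^{-C}).
\]
If $\im\hat\om_1\ge\eta/2$, we may replace $M$ by $M(X-\hat\om_1)^{-1}$. This gives \eqref{glob1} with $\hat\om_1$ in place of $\om_1$. Taking $M=1$ here and in the symmetric statement, we see that $(\hat\om_1,\hat\om_2)$ solves \eqref{sub} up to $O(N^{-1}\eta^{-C})$, provided $\im\hat\om_k\ge\eta/2$.

When $\eta$ is a large constant, $\hat\om_k-z$ is bounded independently of $\eta$ and \eqref{sub} is a contraction. So $\hat\om_k-\om_k=O(1/N)$ there. Now decrease $\eta$. Since $|\mathcal J|\ge c\eta^2$ and $|h_k''|\le C\eta^{-3}$, linearization shows that $|\hat\om_k-\om_k|\le\eta^{C_1}$ implies $|\hat\om_k-\om_k|\le N^{-1}\eta^{-C_2}$, for suitable absolute $C_1,C_2$. By continuity the latter bound holds down to $\eta=N^{-c_0}$, with $c_0$ absolute. For smaller $\eta$, \eqref{glob1} is trivial once $C$ is large.

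The Helffer--Sj\"ostrand formula writes a compactly supported $f$ as
\begin{equation}\label{HSf}
f(x)=\int\frac{\dd\nu(z)}{x-z},\qquad|\dd\nu|\le C_k\|f\|_{C^{k+1}}|\im z|^k\dd^2z,
\end{equation}
with $\nu$ compactly supported. This gives \eqref{glob2}. By the stationarity in \eqref{L},
\[
\partial_sL_{\mu_N}=\av{(X-\om_1)^{-1}\dot X}+\av{(Y-\om_2)^{-1}\dot Y}=\av{G\dot H}+O_\prec(N^{-1}\eta^{-C}).
\]
Applying \eqref{HSf} to $f'$ gives \eqref{glob3}.
\end{proof}

\subsection{Thermalization in operator norm}\label{sec:eth}

Suppose that $(\mu_X,\mu_Y,E)$ lies in a fixed compact set of regular triples, and translate so that $E=0$. Let $\om_1,\om_2,m$ be the values at $z=0$, and put
\[
\hat A=A-\om_1,\quad\hat B=B-\om_2,\quad a=(m\hat A)^{-1}-1,\quad b=(m\hat B)^{-1}-1.
\]
A \emph{letter} is a matrix $F=f(A)$ or $F=f(B)$ with $f$ deterministic and bounded. In the first case set $\varphi(F)=\av{F|\hat A|^{-2}}/\av{|\hat A|^{-2}}$. In the second case use $\hat B$. A letter is \emph{centered} if $\varphi(F)=0$. For $r\le\eta\le\frac12$ define
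\[
D=\eta\int_\eta^1\frac{\dd v}{H^2+v^2}=\eta\int_\eta^1\frac{G(\ii v)-G(-\ii v)}{2\ii v}\,\dd v .
\]
This matrix is comparable to $\eta|G(\ii\eta)|$. By \eqref{glob1}, with overwhelming probability,
\begin{equation}\label{D}
\av D\le C\eta\log(1/\eta),\qquad\av{D^2}\le C\eta .
\end{equation}

\begin{thm}\label{thm:eth}
For every centered letter $F$ we have $\|D^{1/2}FD^{1/2}\|\prec\eta^{1/2}$.
\end{thm}
\begin{proof}
Put $T_F=D^{1/2}FD^{1/2}$ and $\|T\|_p=(\eta^{-1}\av{|T|^p})^{1/p}$. For $p\ge2$ let
\[
\tau_p=\eta^{1/2}+\sup_F\E\|T_F\|_p,
\]
where $F$ runs over centered letters of norm at most $1$. Set $\tau_1=\tau_2$ and $\tau_0=1$. The function $\|T_F\|_p$ is $C/\eta$-Lipschitz for the Hilbert--Schmidt norm, so $\|T_F\|_p\prec\tau_p$ by \eqref{conc}. Since $\|T\|\le N^{1/p}\|T\|_p$, it suffices to prove $\tau_p\prec\eta^{1/2}$ for all $p$.

Below $G_j=G(\pm\ii v_j)$ with $v_j\in[\eta,1]$. We have $\eta G_j=D^{1/2}O_jD^{1/2}$ with $O_j$ bounded. Let $M_1,\dots,M_n$ be bounded, let $p$ of them be centered letters, and exclude the case $n=p=1$. H\"older's inequality and \eqref{D} give
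\begin{equation}\label{chain}
\eta^n\av{G_1M_1\cdots G_nM_n}\prec\eta\,\tau_p^p .
\end{equation}
Fix an even $k$ and a Hermitian centered letter $F$. Define
\[
\mathcal C(F_0)=\eta^{k-1}\av{F_0G_1FG_2F\cdots FG_k},\qquad
\mathcal E=\eta\sum_{p=0}^{k-2}\tau_p^p\tau_{k-2-p}^{k-2-p}+\sum_{p=1}^{k-2}\tau_p^p\tau_{k-p}^{k-p}.
\]
We claim that $\E\,\mathcal C(F)\prec\mathcal E$. Assume $G_1=G(\ii v_1)$; the other sign is treated by conjugating $\om_k$ and $m$. By \eqref{chain}:

$(*)$ If $F_0$ is bounded and $G_1$ or $G_k$ is replaced by a bounded matrix, $\mathcal C(F_0)$ becomes $O_\prec(\mathcal E)$.

\smallskip\noindent\emph{Step 1.} Let $F'$ be a function of $A$ with $\varphi(F')=\varphi(F'A)=0$. We show that $\E\,\mathcal C(F'\hat A)\prec\mathcal E$. Apply \eqref{ibp} and \eqref{contr} to $\eta^{k-1}G_1\Psi$, where $\Psi=FG_2\cdots FG_kF'$. We list the resulting terms.

The derivative of $G_1$ gives $\eta^{k-1}(\av{G_1}\av{BG_1\Psi}-\av{G_1B}\av{G_1\Psi})$. By \eqref{glob1}, $\av{G_1}=m+O_\prec(v_1)$ and $\av{G_1B}=-m\om_1+O_\prec(v_1)$. Also $v_jG_j$ and $(A+B)G_j$ are bounded. By $(*)$, this term equals $-m\,\mathcal C(F'\hat A)+O_\prec(\mathcal E)$.

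The derivative of $G_j$ with $j\ge2$ gives $\eta^{k-1}$ times
\[
\av{G_1F\cdots G_j}\av{BG_jF\cdots G_kF'}-\av{G_1F\cdots G_jB}\av{G_jF\cdots G_kF'}.
\]
Suppose $j<k$. Replace $BG_j$ by $-AG_j$ plus a bounded matrix. Since $F'$ and $F'A$ are centered, \eqref{chain} bounds the result by
\[
\tau_{j-1}^{j-1}\big(\tau_{k-j+1}^{k-j+1}+\eta\tau_{k-j-1}^{k-j-1}\big)\le\mathcal E .
\]
Suppose $j=k$. The assumptions on $F'$ say that $\av{F'\hat A^{-1}}=\av{F'(\hat A^*)^{-1}}=0$. By \eqref{glob1}, $\av{G_kF'}$ and $\av{BG_kF'}$ are then $O_\prec(v_k)$, and $(*)$ applies.

If $F$ is a function of $B$, its derivatives also contribute. Each gives products of two traces with $k$ resolvents and $k-2$ intact letters in total. By \eqref{chain}, they are bounded by the first sum in $\mathcal E$.

The terms with a transpose occur only for $\beta=1$, where resolvents and letters are symmetric. They are single traces with at most $k+1$ resolvents, at least $k-2$ intact letters, and a factor $1/N$. They are $O_\prec((N\eta)^{-1}\tau_{k-2}^{k-2})$.

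This completes Step 1. Differentiating in $V$ gives the same statement with $B$ in place of $A$.

\smallskip\noindent\emph{Step 2.} Write a function of $A$ as $\hat A^*y\hat A$. It is centered when $\av y=0$, and Step 1 applies to it when also $\av{ya}=0$. Likewise Step 1 applies to $\hat B^*y'\hat B$ when $\av{y'}=\av{y'b}=0$. From $a\hat A=\hat B-H$ and $b\hat B=\hat A-H$ we get
\[
F_1:=\hat A^*a\hat A-\hat B^*b^*\hat B=H\hat B-\hat A^*H .
\]
By $(*)$, $\mathcal C(F_1)$ and $\mathcal C(F_1^*)$ are $O_\prec(\mathcal E)$. For $F_1$ and $F_1^*$ the pair $(\av{ya},\av{y'b})$ takes the values
\[
\big(\av{a^2},-\av{|b|^2}\big)\qquad\text{and}\qquad\big(\av{|a|^2},-\av{b^2}\big).
\]
By \eqref{ak}, the determinant of these two vectors is $\mathcal J$. Hence $F$ is a bounded combination of $F_1$, $F_1^*$ and two letters covered by Step 1. The claim follows.

\smallskip\noindent\emph{Step 3.} The quantity $\|T_F\|_k^k=\eta^{-1}\av{(DF)^k}$ is an integral of chains $\mathcal C(F)$, with total mass at most $\log^k(1/\eta)$. A centered letter is a combination of two Hermitian ones, so $\tau_k^k\prec\mathcal E$. For $k=2$ this gives $\tau_2\prec\eta^{1/2}$.

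Let $k\ge4$ and suppose $\tau_p\prec\eta^{1/2}$ for $1\le p\le k-2$. By Cauchy--Schwarz, $\tau_{k-1}^{k-1}\prec(\tau_{k-2}^{k-2}\tau_k^k)^{1/2}$. Therefore $\tau_k^k\prec\eta^{k/2}+\eta^{k/4}\tau_k^{k/2}$. We conclude that $\tau_k$ and $\tau_{k-1}$ are $O_\prec(\eta^{1/2})$.
\end{proof}

\section{Analysis of the interpolation}\label{sec:int}

\subsection{Conditional expectations}

Fix an index $i$ and put $E=\gamma_i$. Suppose that $(\mu_X,\mu_Y,E)$ lies in a fixed compact set of regular triples. We assume that $H$ almost surely has simple spectrum, with eigenvectors $u_j$. This can be arranged by changing $X$ by at most $e^{-N}$ so that $X+Y$ has simple spectrum, because the discriminant is analytic on the connected group $\GG^2$. Such a change affects none of our statements.

Let $\cN(x)=N\mu_N(-\infty,x]$ for $x$ in a fixed neighborhood of $E$. Extend $\cN$ to a smooth increasing function whose derivatives of every order are $O(N)$. The \emph{unfolded eigenvalues} are $\zeta_j=\cN(\la_j)$.

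Let $f$ be a fixed smooth function with $f'$ supported in $[-1,1]$. For $K_5\le K\le K_0$ and $|x-i|\le K_0$, \eqref{glob2} gives
\begin{equation}\label{count}
\sum_jf\Big(\frac{\zeta_j-x}K\Big)=\int_0^Nf\Big(\frac{y-x}K\Big)\dd y+O_\prec(r^{-C}).
\end{equation}
In particular $\zeta_j-j=O_\prec(K_5)$ for $|j-i|\le K_0/2$.

Let $\F$ be the $\sigma$-algebra generated by the eigenvalues of $H$ in $(E-r/4,E+r/4)$, their indices and their spectral projections. The following theorem is proved in Section \ref{sec:smooth}.

\begin{thm}\label{thm:poly}
There is an integer $d=d(\mathfrak a)$ with the following property. Let $0\le l\le3$, let $M$ be $\delta_l$-admissible, and let $C_1$ be a constant. There is an $\F$-measurable polynomial $p$ of degree at most $d$ such that
\[
\E[u_j^*Mu_j\,|\,\F]=p(\la_j)+O_\prec(N^{-10})\qquad\text{whenever }|\la_j-E|\le C_1\delta_{l+1}.
\]
\end{thm}

Fix a nonzero $\varpi\ge0$ in $C_c^\infty(-1,1)$. For a polynomial, $\|p\|$ denotes the largest modulus of a coefficient.

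\begin{cor}\label{cor:poly}
Let $M$ be as above and $t_j=(\zeta_j-i)/K_{l+1}$. After increasing $d$, there is an $\F$-measurable polynomial $p$ of degree at most $d$ such that
\[
\E[u_j^*Mu_j\,|\,\F]=p(t_j)+O_\prec(N^{-10})\qquad\text{whenever }|t_j|\le1.
\]
Moreover $\|p-\bar p\|\prec N^{-1}r^{-C}$, where $\bar p$ is the deterministic polynomial of degree at most $d$ defined by
\begin{equation}\label{barp}
\int t^n\varpi(t)\bar p(t)\,\dd t=\frac1{K_{l+1}}\E\sum_jt_j^n\varpi(t_j)\,u_j^*Mu_j,\qquad0\le n\le d .
\end{equation}
\end{cor}
\begin{proof}
With overwhelming probability, the polynomial of Theorem \ref{thm:poly} is bounded at the eigenvalues, and these are $o(\delta_{l+1})$-dense in the window. So its coefficients in the variable $(\la-E)/\delta_{l+1}$ are bounded. This variable is an analytic function of $t$, with $n$-th Taylor coefficient $O(C^n\delta_{l+1}^{n-1})$. Substituting and truncating gives $p$, with $\|p\|=O(1)$.

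The sum in \eqref{barp} is a trace, and by \eqref{conc} it is within $O_\prec(r^{-C})$ of its mean. Condition on $\F$ and use \eqref{count}. This shows that $p$ satisfies \eqref{barp} up to $O_\prec(N^{-1}r^{-C})$. The Gram matrix of $\varpi$ is invertible, and the claim follows.
\end{proof}

Choose an even $w\in C_c^\infty(-1,1)$ with $\int w=1$ and $\int t^nw(t)\dd t=0$ for $1\le n\le d$. Let $\Phi(t)=\int_{-\infty}^tw$. The \emph{smoothed displacement} with center $i$ is
\[
S(K)=\sum_j\Phi\Big(\frac{\zeta_j-i}K\Big)-(N-i),\qquad S_l=S(K_l),\quad1\le l\le4 .
\]
By \eqref{count}, $S_l\prec r^{-C}$. For a polynomial $p$ of degree at most $d$ and $l'\ge l$, \eqref{count} also gives
\begin{equation}\label{repro}
\sum_j\frac{\partial S_{l'}}{\partial\zeta_j}\,p\Big(\frac{\zeta_j-i}{K_l}\Big)=p(0)+O_\prec(N^{-1}r^{-C}\|p\|).
\end{equation}
We will transport the vector
\[
\mathbf R_i=\Big((\zeta_{i+j+1}-\zeta_{i+j})_{|j|\le K_1/2},\ (\zeta_i-i-S_l)_{1\le l\le4}\Big).
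\]
Let $\zeta_j^G$ and $\mathbf R_i^G$ be the same objects for the Gaussian ensemble, unfolded by the semicircle law. We write $\mathbf R\approx\mathbf R'$ if the two vectors can be coupled so that $\|\mathbf R-\mathbf R'\|_\infty\prec N^{-1}r^{-C}$. Couplings can be composed, so this relation is transitive.

It is enough to prove the main theorems along subsequences, and this also yields their uniformity. From now on we assume that $\gamma_i$ converges to a point $E_*$ with $(\mu_1,\mu_2,E_*)$ regular.

\subsection{Comparison with the Gaussian ensemble}

\begin{prop}\label{prop:couple}
We have $\mathbf R_i\approx\mathbf R_i^G$, and $\zeta_j-j\prec r^{-C}$ for $|j-i|\le K_1/2+1$.
\end{prop}
\begin{proof}
Let $W_1,W_2$ be independent GOE or GUE matrices. For $0\le s\le\pi/2$ set
\[
X_s=X\cos s+\frac{\sin s}{\sqrt2}W_1,\qquad Y_s=Y\cos s+\frac{\sin s}{\sqrt2}W_2,\qquad H_s=VX_sV^*+UY_sU^*.
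\]
Then $H_0=H$, the matrix $H_{\pi/2}$ is Gaussian, and $H_s$ almost surely has simple spectrum for $s>0$.

By asymptotic freeness and Gaussian concentration, $\mu_{X_s}$ and $\mu_{Y_s}$ are uniformly close to $\mu_{1,s}$ and $\mu_{2,s}$ with overwhelming probability. We restrict to this event, and to the event that $W_1,W_2$ have norm at most $3$ and satisfy \eqref{rigG} with the bound $r^{-1}$. By Lemma \ref{lem:path}, the previous subsection applies uniformly in $s$, conditionally on $W_1,W_2$. We choose the unfolding $\cN_s$ smooth in $s$, and we include $W_1,W_2$ in $\F$.

\emph{The velocity.} We have $\dot\zeta_j=u_j^*Mu_j$, where
\[
M=\dot\cN_s(H_s)+\tfrac12\big(\cN_s'(H_s)\dot H_s+\dot H_s\cN_s'(H_s)\big).
\]
The matrix $M/N$ is $\delta_0$-admissible. Put $t_j=(\zeta_j-i)/K_1$, and let $f$ be a primitive of $t^n\varpi(t)$. By \eqref{glob2} and \eqref{glob3},
\[
\frac1{K_1}\sum_jt_j^n\varpi(t_j)\dot\zeta_j=\frac{\dd}{\dd s}\sum_jf(t_j)=\frac{\dd}{\dd s}\int_0^Nf\Big(\frac{y-i}{K_1}\Big)\dd y+O_\prec(r^{-C}).
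\]
The integral does not depend on $s$. So Corollary \ref{cor:poly} gives
\begin{equation}\label{vel}
\E[\dot\zeta_j|\F]=p(t_j)+O_\prec(N^{-9})\quad\text{for }|t_j|\le1,\qquad\|p\|\prec r^{-C}.
\end{equation}

At $s=\pi/2$ the unfolding is not yet that of the semicircle law. By \eqref{rigG}, \eqref{L} and the implicit function theorem, the two unfoldings differ by $O(r^{-C})$ near $\gamma_i^G$, together with their derivatives. We append a linear interpolation between them, keeping the matrix fixed. Along it \eqref{count} still holds, and \eqref{vel} holds by Taylor's formula.

\emph{The coupling.} We use the superposition principle \cite[Theorem 8.2.1]{AGS} in the following form. Let $\mathbf x_s$ be a random Lipschitz curve in $\R^n$ with bounded speed, and let $b_s(\mathbf x_s)=\E[\dot{\mathbf x}_s|\mathbf x_s]$. Then there is a random integral curve of $b_s$ with the same one-time marginals as $\mathbf x_s$. Consequently $\mathbf x_{s_0}$ and $\mathbf x_{s_1}$ can be coupled so that, for every $q\ge1$,
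\[
\big\|\,\|\mathbf x_{s_1}-\mathbf x_{s_0}\|_\infty\big\|_{L^q}\le\int_{s_0}^{s_1}\big\|\,\|b_s(\mathbf x_s)\|_\infty\big\|_{L^q}\,\dd s .
\]
Our curves have speed at most $N^C$, and they are $\F$-measurable on an event in $\F$ of overwhelming probability. By Jensen's inequality it therefore suffices to bound $\E[\dot{\mathbf x}_s|\F]$.

First take $\mathbf x_s=\zeta_j$ with $|j-i|\le K_1/2+1$. By \eqref{vel} and \eqref{rigG}, we get $\zeta_j-j\prec r^{-C}$ at every $s$. Now take $\mathbf x_s=\mathbf R_i$. By the rigidity just proved, $t_{j+1}-t_j$ and $t_i$ are $O_\prec(N^{-1}r^{-C})$. Hence \eqref{vel} and \eqref{repro} show that
\[
\E[\dot\zeta_{j+1}-\dot\zeta_j|\F]\qquad\text{and}\qquad\E[\dot\zeta_i-\dot S_l|\F]
\]
are $O_\prec(N^{-1}r^{-C})$. This proves $\mathbf R_i\approx\mathbf R_i^G$.
\end{proof}

\subsection{Change of index and proof of Theorem \ref{thm:gap}}

\begin{lem}\label{lem:shift}
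We have $\mathbf R^G_i\approx\mathbf R_{i'}^G$ for $i,i'\in[\kappa N,(1-\kappa)N]$.
\end{lem}
\begin{proof}
By passing through a third index, we may assume that $|i+i'-N|\ge cN$. We may also assume that $k=i-i'\ge0$ and that $k/N$ and $i/N$ converge. Let $X,Y$ be projections of ranks $\lfloor(N-k)/2\rfloor$ and $\lceil(N-k)/2\rceil$. Then $\mu_1=\mu_2=(1-\xi)\delta_0+\xi\delta_1$ with $0<\xi\le\frac12$. The measure $\mu$ has an atom of mass $1-2\xi$ at $0$ and the density
\[
\frac{\sqrt{(4\xi(1-\xi)-(x-1)^2)_+}}{\pi x(2-x)};
\]
see \cite{PV,BES1}. The conditions on $i,i'$ ensure that $\gamma_i$ and $\gamma_{N+k-i}$ converge to bulk energies different from $1$.

Almost surely $H$ has a kernel of dimension $k$, and the rest of its spectrum is symmetric about $1$. This follows from the decomposition of two projections into blocks of size at most two. Letting the dimension grow with fixed proportions, we see that $\mu_N$ has the same symmetry. Thus $\zeta_{N+k+1-j}=N+k-\zeta_j$ for the relevant $j$. Since $\Phi(-t)=1-\Phi(t)$, the displacements with centers $i$ and $N+k-i$ are opposite. Therefore, with overwhelming probability,
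\[
\mathbf R_i=\iota\,\mathbf R_{N+k-i},\qquad\text{where }\iota\big((g_j)_j,(x_l)_l\big)=\big((g_{-j})_j,(-x_l-g_0)_l\big).
\]
In the same way, the symmetry of the Gaussian ensemble shows that $\iota\,\mathbf R^G_{N+k-i}$ has the law of $\mathbf R^G_{i-k}$. Two applications of Proposition \ref{prop:couple} give $\mathbf R_i^G\approx\mathbf R_i\approx\mathbf R^G_{i-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By Proposition \ref{prop:couple} and Lemma \ref{lem:shift}, $\mathbf R_i\approx\mathbf R^G_{i'}$. By the rigidity in Proposition \ref{prop:couple},
\[
\Delta_j=\zeta_{j+1}-\zeta_j+O_\prec(N^{-1}r^{-C})\qquad\text{for }|j-i|\le K_1/2 .
\]
The same holds for $\Delta_j^G$ by \eqref{rigG}. It remains to choose $\mathfrak a$ small in terms of $\eps$.
\end{proof}

\subsection{Two estimates for the Gaussian ensemble}

\begin{lem}\label{lem:G}
Consider the Gaussian ensemble with a center $i\in[\kappa N,(1-\kappa)N]$.
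\begin{enumerate}
\item[(a)] For $l<l'$ we have $\Var(S_l-S_{l'})=(\beta\pi^2)^{-1}\log(K_l/K_{l'})+O(1)$.
\item[(b)] Let $r^{-1}\le n\le K_4$. Let $F$ be a smooth function of $(\zeta_j)_{|j-i|\le n}$ that is invariant under a common translation and satisfies $|F|+\sum_j|\partial_jF|\le1$. For $|\theta|\ge2\pi$,
\[
\E\big[Fe^{\ii\theta(\zeta_i-S_3)}\big]\prec\theta^2n/K_3 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
We use the loop equation, as in \cite{Jo}. Let $r^{-1}\le K\le K_1$, and put $t=(\cN(x)-i)/K$ and $f(x)=-tw(t)$. Then $K\partial_KS(K)=\sum_jf(\la_j)=:\mathcal M$, and $\int f\rsc=0$. Write $f[x,x']$ for the divided difference, and set
\[
\psi(x)=\int_{-2}^2f[x,x']\frac{\dd x'}{\pi\sqrt{4-x'^2}} .
\]
Then $x\psi(x)-2\int\psi[x,x']\rsc(x')\dd x'=f(x)+\mathrm{const}$, as one checks on Chebyshev polynomials. Let $\chi=\sum_j\delta_{\la_j}-N\rsc$. Integrating by parts in the joint density of the eigenvalues gives, for a smooth function $F$ of them,
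\[
\E[F\mathcal M]=\frac2{\beta N}\E\sum_j\psi(\la_j)\frac{\partial F}{\partial\la_j}+\frac1N\E\Big[F\Big(\iint\psi[x,x']\dd\chi\,\dd\chi+\frac{2-\beta}\beta\sum_j\psi'(\la_j)\Big)\Big].
\]
With $\eta=K/N$ we have $|\psi^{(k)}(x)|\le C_k\eta(\eta+|x-\gamma_i^G|)^{-k-1}$. Hence
\[
\int|\psi''|+\iint|\partial_x\partial_{x'}\psi[x,x']|\prec1/\eta .
\]
Integrate by parts against $\chi$ and use \eqref{rigG}. For a deterministic real number $b$ we obtain
\begin{equation}\label{loop}
\E[F(\mathcal M-b)]=\E\sum_jy\Big(\frac{\zeta_j-i}K\Big)\frac{\partial F}{\partial\zeta_j}+O_\prec\big(K^{-1}\|F\|_{L^2}\big).
\end{equation}
Here $y(t)=\frac2{\beta N}\cN'(x)\psi(x)$. For bounded $t$ this function has bounded derivatives, and
\[
y(t)=-\frac1{\beta\pi^2}\,\mathrm{p.v.}\!\int\frac{uw(u)}{u-t}\,\dd u+O(K/N).
\]
Evaluating at $t=0$, and symmetrizing the double integral, we find
\[
y(0)=-\frac1{\beta\pi^2}+O(K/N),\qquad\int wy=-\frac1{2\beta\pi^2}+O(K/N).
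\]
For $r^{-1}\le K'\le K$, \eqref{rigG} gives
\[
\sum_jy\Big(\frac{\zeta_j-i}K\Big)\frac{\partial S(K')}{\partial\zeta_j}=\int w(u)\,y(uK'/K)\,\dd u+O_\prec(1/K').
\]

For (a), apply \eqref{loop} to $S(K)-S(K')$ minus its mean. This gives
\[
K\partial_K\Var\big(S(K)-S(K')\big)=\frac1{\beta\pi^2}+O\Big(\frac{K'}K+\frac KN\Big)+O_\prec\Big(\frac1{K'}\Big).
\]
Integrate from $K=K'=K_{l'}$ to $K=K_l$.

For (b), let $\phi(K)=\E[Fe^{\ii\theta(\zeta_i-S(K))}]$ with $n\le K\le K_3$. For $|j-i|\le n$ we may replace $y$ by $y(0)$ in \eqref{loop}, with an error $O_\prec(n/K)$. Since $\sum_j\partial_jF=0$,
\[
K\phi'(K)=-(\ii\theta b+c_K\theta^2)\phi(K)+O_\prec(\theta^2n/K),\qquad c_K=\frac1{2\beta\pi^2}+O(K/N).
\]
We have $c_K\theta^2\ge2/\beta-O(K/N)$. Therefore
\[
|\phi(K_3)|\prec\Big(\frac n{K_3}\Big)^{2/\beta}+\theta^2n\int_n^{K_3}\Big(\frac K{K_3}\Big)^{2/\beta}\frac{\dd K}{K^2}\prec\frac{\theta^2n}{K_3},
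\]
where the last step uses $\beta\le2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fe}}

We return to $H$ and begin with an integration by parts for $S_l$.

\begin{lem}\label{lem:stein}
For $1\le l\le3$ there is a matrix function $M_l$ such that $r^CM_l$ is $\delta_l$-admissible and, for every Lipschitz function $F$ of the eigenvalues,
\[
\Cov(S_l,F)=\E\sum_j\frac{\partial F}{\partial\zeta_j}\,u_j^*M_lu_j+O(N^{-10}\|F\|_{L^2}).
\]
\end{lem}
\begin{proof}
Let $\mathcal L=\sum_\alpha\partial_\alpha^2$, $\nabla=\sum_\alpha e_\alpha\partial_\alpha$ and $T=N^{-1}\log^2N$. By invariance, $\E[S_l|V]=\E S_l$. So the spectral gap gives $\|e^{T\mathcal L}S_l-\E S_l\|_{L^2}\le N^{-10}$. Integrating by parts,
\[
\Cov(S_l,F)=\E\,\partial_{(0,\Xi)}F+O(N^{-10}\|F\|_{L^2}),\qquad\Xi=\int_0^T\nabla e^{t\mathcal L}S_l\,\dd t .
\]
Write $S_l=\Tr f(H)+\mathrm{const}$. Then $\nabla S_l=[f'(H),B]$, and $\delta_l\nabla S_l$ obeys the derivative bounds of a $\delta_l$-admissible function. If $O_t$ is an independent Brownian motion on $\GG$, then
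\[
\nabla e^{t\mathcal L}S_l(V,U)=\E_{O_t}\big[O_t^*\,\nabla S_l(V,O_tU)\,O_t\big].
\]
This average preserves those bounds. It also preserves equivariance, because the law of $O_t$ is invariant under conjugation. We take $M_l=\frac12(\cN'(H)[\Xi,B]+[\Xi,B]\cN'(H))$.
\end{proof}

Let $\bar p_l$ be the polynomial that Corollary \ref{cor:poly} associates with $M_l$. Set
\[
\sigma_l=\bar p_l(0),\qquad\mathsf v_l=2\sigma_l-\Var S_l .
\]
Both numbers are $O(r^{-C})$.

\begin{lem}\label{lem:pos}
For large $N$ we have $\mathsf v_3\ge0$.
\end{lem}
\begin{proof}
Let $l<l'$. By Lemma \ref{lem:stein}, Corollary \ref{cor:poly} and \eqref{repro}, $\Cov(S_l,S_{l'})=\sigma_l+o(1)$. Thus
\[
\Var(S_l-S_{l'})=\Var S_{l'}-\mathsf v_l+o(1).
\]
Use this for $(l,l')=(3,4)$, $(1,4)$ and $(1,2)$, and discard $\Var S_2\ge0$. We get
\[
\mathsf v_3\ge\Var(S_1-S_4)-\Var(S_3-S_4)-\Var(S_1-S_2)-o(1).
\]
The differences $S_l-S_{l'}$ are linear functions of $\mathbf R_i$. By Proposition \ref{prop:couple} and Lemma \ref{lem:G}(a), the right side equals $(\beta\pi^2)^{-1}\log(K_2/K_3)+O(1)$, which is positive.
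\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fe}]
Denote the given energy by $E_0$. Let $x=N\mu_N(-\infty,E_0]$ and $i=\lfloor x\rfloor$. Let $n=\lceil r^{-C_1}\rceil$, where $C_1$ is a large absolute constant. We write $\mathcal E$ for any bound of the form $N^{-1}r^{-C}$, where $C$ may now depend on $k$. Set
\[
f_j(y)=\sum O\big(y,\,y+\zeta_{j_2}-\zeta_j,\dots,y+\zeta_{j_k}-\zeta_j\big),
\]
where the sum is over distinct $j_2,\dots,j_k$ with $0<|j_q-j|\le n$. The Fourier transform $\hat f_j(\theta)=\int f_j(y)e^{-\ii\theta y}\dd y$ is a translation invariant function of the $\zeta$'s. Together with its gradient it is $O(n^k(1+|\theta|)^{-6})$. By rigidity and the smoothness of $\cN$,
\begin{equation}\label{fe1}
\mathcal O_H(E_0)=\sum_{|j-i|\le n}\E f_j(\zeta_j-x)+O(\mathcal E)=\sum_{|j-i|\le n}\int e^{-\ii\theta x}\,\E\big[\hat f_j(\theta)e^{\ii\theta\zeta_j}\big]\frac{\dd\theta}{2\pi}+O(\mathcal E).
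\end{equation}

\emph{Removing the displacement.} Write $S=S_3$ and $a=\E S$. For $0\le t\le1$ let
\[
F_t=\hat f_j(\theta)e^{\ii\theta(\zeta_j-(1-t)S)},\qquad\phi(t)=\E F_t .
\]
Then $\phi'(t)=\ii\theta(a\phi(t)+\Cov(S,F_t))$, and we apply Lemma \ref{lem:stein}. By Corollary \ref{cor:poly},
\[
\E[u_q^*M_3u_q|\F]=\sigma_3+O_\prec(\mathcal E)\qquad\text{for }|q-i|\le2n .
\]
The sum $\sum_q(\partial S/\partial\zeta_q)\,u_q^*M_3u_q$ is a trace. By \eqref{conc} it is within $O_\prec(\mathcal E)$ of its mean, and this mean is $\Var S+O(\mathcal E)$ by Lemma \ref{lem:stein}. Since $\hat f_j$ is translation invariant,
\[
\phi'(t)=\big(\ii\theta a-\theta^2(\sigma_3-(1-t)\Var S)\big)\phi(t)+O\big(\mathcal E(1+|\theta|)^{-4}\big).
\]
By Lemma \ref{lem:pos}, $\int_t^1(\sigma_3-(1-u)\Var S)\dd u\ge(1-t)\mathsf v_3/2\ge0$. So the error is not amplified, and
\begin{equation}\label{fe2}
\E\big[\hat f_je^{\ii\theta\zeta_j}\big]=e^{\ii\theta a-\mathsf v_3\theta^2/2}\,\E\big[\hat f_je^{\ii\theta(\zeta_j-S)}\big]+O\big(\mathcal E(1+|\theta|)^{-4}\big).
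\end{equation}

\emph{Comparison.} By \eqref{count}, moving the center of $S$ from $i$ to $j$ changes $S$ by $O_\prec(\mathcal E)$. Let $i_0=\lfloor N/2\rfloor$. For the Gaussian ensemble with center $i_0$, put
\[
R=\zeta_{i_0}-i_0-S_3,\qquad\Gamma(\theta)=\E\big[\hat f_{i_0}(\theta)e^{\ii\theta R}\big].
\]
By Proposition \ref{prop:couple} and Lemma \ref{lem:shift}, the expectation on the right of \eqref{fe2} equals $e^{\ii\theta j}\Gamma(\theta)+O(\mathcal E(1+|\theta|)^{-4})$. Let $Z$ be an independent normal variable with mean $a$ and variance $\mathsf v_3$. Then \eqref{fe1} becomes
\[
\mathcal O_H(E_0)=\sum_{|j-i|\le n}\E f_{i_0}(R+Z+j-x)+O(\mathcal E).
\]
If $C_1$ is large, then $|R+Z|\le n/2$ with overwhelming probability. So the sum may be extended to all $j\in\mathbb Z$. Poisson summation and Lemma \ref{lem:G}(b) now give
\[
\mathcal O_H(E_0)=\sum_{q\in\mathbb Z}\Gamma(2\pi q)\,e^{2\pi\ii q(a-x)-2\pi^2q^2\mathsf v_3}+O(\mathcal E)=\Gamma(0)+O(\mathcal E).
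\]

The number $\Gamma(0)$ does not depend on $X$, $Y$ or $E_0$. Apply the last estimate to $X=W_1/\sqrt2$ and $Y=W_2/\sqrt2$ at the energy $E'$, conditionally on rigid $W_1,W_2$. For these matrices $\rho_N(E')=\rsc(E')+O(\mathcal E)$, as in the proof of Proposition \ref{prop:couple}. Averaging over $W_1,W_2$ gives $\mathcal O_G(E')=\Gamma(0)+O(\mathcal E)$, and the theorem follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}

Take $O$ odd with $c_O=\int yO(y)\dd y\ne0$. By symmetry, $\mathcal O_G(0)=0$. Let $u$ be smooth and supported in the interior of $I$. The substitution $E=\la-y/N$ and Taylor's formula give, uniformly in $\la$,
\[
\int u(E)\,O\big(N\rho_N(E)(\la-E)\big)\dd E=-\frac{c_O}{N^2}\Big(\frac u{\rho_N^2}\Big)'(\la)+O(N^{-3}).
\]
Sum over the eigenvalues, use \eqref{glob2}, and integrate by parts. This yields
\[
N\int u(E)\,\mathcal O_H(E)\,\dd E\longrightarrow c_O\int\frac{u\rho'}{\rho^2}.
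\]
If $\rho$ is not constant, the limit is nonzero for some $u$. \qed

\section{Smoothness of conditional expectations}\label{sec:smooth}

We now prove Theorem \ref{thm:poly}. Translate so that $E=0$. Put $\delta=C_1\delta_{l+1}$ and let $P$ be the spectral projection of $H$ on $[-\delta,\delta]$. Let $\Pi_0,\Pi_1,\Pi$ be the spectral projections on $|x|\le r/4$, $|x|\le r$ and $|x|\le\sqrt r$. For $\beta=1$, Hermitian matrices in this section are real.

Set $B_0=B-\varphi(B)$ and $q=\varphi(B_0^2)$. The variance of $\mu_Y$ is bounded below on a compact set of regular triples, so $q\ge c$. Let $D$ be as in Section \ref{sec:eth} with $\eta=\sqrt r$. By Theorem \ref{thm:eth} and \eqref{D}, the event $\mathcal G_0$ on which
\[
\max_{k\le3}\big\|D^{1/2}(B_0^k-\varphi(B_0^k))D^{1/2}\big\|\le r^{1/5},\qquad\av{|G(\ii r)|}\le C\log(1/r)
\]
has overwhelming probability. Let $\mathcal G$ be its open $2N^{-2}$-neighborhood, and let $\vartheta=(1-N^2\operatorname{dist}(\cdot,\mathcal G_0))_+$. Both sets are invariant under $(V,U)\mapsto(OV,OU)$. On $\mathcal G$ the same bounds hold up to a factor $2$, and so
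\begin{equation}\label{good}
\|\Pi(B_0^k-\varphi(B_0^k))\Pi\|\le Cr^{1/5}\quad(k\le3),\qquad\av{|G(\ii r)|}\le C\log(1/r).
\end{equation}

\subsection{Vector fields that fix the window}

Let $\phi,\psi,\chi$ be fixed smooth functions of $H/r$ with values in $[0,1]$, such that
\begin{itemize}
\item $\phi=1$ on $|x|\le r$ and $\phi=0$ on $|x|\ge2r$;
\item $\psi=1$ on $|x|\le r/4$ and $\psi=0$ on $|x|\ge r/2$;
\item $\chi=0$ on $|x|\le3r/4$ and $\chi=1$ on $|x|\ge r$.
\end{itemize}
Define
\[
Q=q+\phi\big(B_0(1-\phi)B_0-q\big)\phi,\qquad L=Q^{-1}\phi B_0(1-\phi).
\]
By \eqref{good}, $Q=q+O(r^{1/5})$ on $\mathcal G$. So $L$ is $r$-smooth of size $1$ there. Since $Q\Pi_1=\phi B_0(1-\phi)B_0\Pi_1$, we have
\begin{equation}\label{Lid}
L\Pi_1=0,\qquad LB_0\Pi_1=\Pi_1 .
\end{equation}
For a Hermitian matrix $\Sigma$, set
\[
\mathsf W(\Sigma)=\tfrac12\big(\psi\Sigma\psi L-L^*\psi\Sigma\psi\big)\in\g,\qquad H'=[\mathsf W(\Sigma),B_0].
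\]
By \eqref{Lid}, $\Pi_1H'\Pi_1=\psi\Sigma\psi$. We remove the coupling between the window and the rest of the spectrum by a conjugation. Let
\[
\mathsf C_0=-\sum_{n\ge0}H^n\psi\,H'\,\chi H^{-n-1},\qquad\mathsf C(\Sigma)=\mathsf C_0-\mathsf C_0^*,\qquad\mathsf V(\Sigma)=\big(\mathsf C(\Sigma),\,\mathsf C(\Sigma)+\mathsf W(\Sigma)\big).
\]
The series converges geometrically, together with its derivatives. Hence $\mathsf V(\Sigma)$ is $r$-smooth of size $\|\Sigma\|/r$. It is linear in $\Sigma$, and equivariant if $\Sigma$ is conjugated along with $V,U$. Since $[\mathsf C,H]=-\psi H'\chi-\chi H'\psi$, we obtain
\begin{equation}\label{lift}
\Pi_0\,\partial_{\mathsf V(\Sigma)}H=\Pi_0H'(1-\chi)=\Pi_0\Sigma\psi .
\end{equation}

For a fixed $\Omega\in\g$, consider the vector field on $\mathcal G$ given by
\[
\mathsf T(\Omega)=\mathsf V([\Omega,H])-(\psi\Omega\psi,\psi\Omega\psi).
\]
By \eqref{lift}, $\Pi_0\,\partial_{\mathsf T(\Omega)}H=0$. Hence $\partial_{\mathsf T(\Omega)}$ annihilates $f(H)$ for $f\in C_c^\infty(-r/4,r/4)$, and it annihilates $\Tr f(H)$ when $f'$ belongs to this class. In other words, the flow of $\mathsf T(\Omega)$ preserves every $\F$-measurable function.

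It follows that, for $h$ smooth on $\mathcal G$ and polynomially bounded,
\begin{equation}\label{cibp}
\E\big[\vartheta\big(\partial_{\mathsf T(\Omega)}h+h\dv\mathsf T(\Omega)\big)\,\big|\,\F\big]=-\E\big[h\,\partial_{\mathsf T(\Omega)}\vartheta\,\big|\,\F\big]=O_\prec(N^{-D})
\end{equation}
for every $D>0$. By linearity, $\Omega$ may be any polynomially bounded $\F$-measurable element of $\g$. The function $h$ may also depend on $\F$-measurable parameters. Both $\Omega$ and these parameters are held fixed when derivatives are taken.

\subsection{The divergence}

\begin{lem}\label{lem:div}
There is a Hermitian equivariant function $\xi$ on $\mathcal G$, which is $r$-smooth of size $1/r$ and has the following properties at every point of $\mathcal G$.
\begin{enumerate}
\item[(a)] If $\Omega=P\Omega P$ at this point, then $\dv\mathsf T(\Omega)=N\Tr([\Omega,H]\xi)$.
\item[(b)] There is a scalar $c$ such that $\|P\xi P-cP\|\le r^{1/6}$.
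\end{enumerate}
\end{lem}
\begin{proof}
(a) Put $\Sigma=[\Omega,H]$, so that $\Sigma=P\Sigma P$. The divergence has four parts, and the first three vanish.

First, by equivariance the field $(\psi\Omega\psi,\psi\Omega\psi)$ has divergence $-\sum_\alpha(\psi e_\alpha\psi,[e_\alpha,\Omega])$. This is the trace of the product of a symmetric and an antisymmetric operator on $\g$, so it is zero.

Second, the dependence of $[\Omega,H]$ on the point contributes $\sum_k(\Sigma_k,[\Omega,\partial_{\mathsf V(\Sigma_k)}H])$, where $\Sigma_k$ is an orthonormal basis of the Hermitian matrices. By \eqref{lift} and its adjoint, this equals $\sum_k(\Sigma_k,[\Omega,\psi\Sigma_k\psi])$. It is zero for the same reason.

Third, for fixed $\Sigma$, equivariance shows that the field $(\mathsf C,\mathsf C)$ has divergence $-\sum_\alpha(e_\alpha,\mathsf C([e_\alpha,\Sigma]))$. Choose each $e_\alpha$ supported on a pair of eigenvectors of $H$. A term can be nonzero only if one eigenvalue of the pair lies in the support of $\psi$ and the other in the support of $\chi$. In that case $\psi[e_\alpha,\Sigma]\psi=0$, and the term vanishes.

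There remains the field $(0,\mathsf W(\Sigma))$ with $\Sigma$ fixed. Its divergence is $\sum_\alpha(e_\alpha,\partial_\alpha(\psi\Sigma\psi L))=N\Tr\Sigma\xi$, where $\xi$ is the Hermitian part of
\begin{equation}\label{xi}
-\frac1N\sum_\alpha\big(\psi L\,e_\alpha\,\partial_\alpha\psi+\partial_\alpha(\psi L)\,e_\alpha\big).
\end{equation}
As in \cite{JLS}, we write $N^{-1}\sum_\alpha e_\alpha\otimes e_\alpha=\E\,g\otimes g$, where $g$ is a Gaussian element of $\g$. The operator norm of $g$ has bounded moments, which gives the smoothness of $\xi$.

(b) Expand \eqref{xi} by the Leibniz rule, using $\partial_\alpha Q^{-1}=-Q^{-1}(\partial_\alpha Q)Q^{-1}$. Each derivative falls on a factor $B_0$, $\phi$ or $\psi$. For the last two we use \eqref{HSf} in the form
\[
\partial_\alpha\phi=-\int rG(z)\,[e_\alpha,B_0]\,G(z)\,\dd\nu(z).
\]
Here $\nu$ is supported on $|z|\le3r$, and $|\dd\nu|\le Cy^3r^{-5}\dd^2z$ with $y=|\im z|$. Thus $\int(r/y)^3|\dd\nu|\le C$. For such $z$, \eqref{good} and the spectral theorem give
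\begin{gather*}
\|rG\|\le r/y,\qquad\av{|G|}\le C(r/y)\log(1/r),\\
\|rG(1-\Pi)\|\le C\sqrt r,\qquad\|P(rG+r/z)\|\le(\delta/r)(r/y)^2 .
\end{gather*}

Now sum over $\alpha$ with \eqref{contr}. The transposed terms are $O((Nr)^{-1})$. Every other term is a normalized trace multiplied by a matrix. The trace contains at most one resolvent, so it is $O((r/y)\log(1/r))$. The matrix is a product of factors $B_0$, $Q^{-1}$, $\phi$, $\psi$ and at most one factor $rG(z)$. After expanding $1-\phi$, at most three factors $B_0$ are adjacent.

Multiply this product by $P$ on both sides. Replace $Q^{-1}$ by $1/q$, insert $\Pi$ on both sides of each of $\phi$, $\psi$ and $rG$, and apply \eqref{good}. Up to an error $O(r^{1/5}r/y)$, the product becomes a function of $H$. This function is constant on $[-\delta,\delta]$ up to $O((\delta/r)(r/y)^2)$. Integrating in $z$, we find that $P\xi P$ is within $O(r^{1/5}\log(1/r))$ of a multiple of $P$.
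\end{proof}

\subsection{Proof of Theorem \ref{thm:poly}}

Let $K$ be the rank of $P$. It is $\F$-measurable, and we work on the event that $K\ge cN\delta$, which has overwhelming probability. Choose an $\F$-measurable $N\times K$ isometry $\cU$ whose columns are the eigenvectors in the window, and let $\Lambda=\cU^*H\cU$. In all derivatives below, $\cU$ is a fixed parameter.

\emph{A representation.} Let $\mathbb K=SO(K)$ or $U(K)$. Let $\mathcal R_m$ be the space of $m$-linear maps from Hermitian $K\times K$ matrices to Hermitian $K\times K$ matrices, with the norm induced by the operator norm. The group $\mathbb K$ acts isometrically on $\mathcal R_m$ by
\[
(\pi(o)\mathsf X)(\Sigma_1,\dots,\Sigma_m)=o\,\mathsf X(o^*\Sigma_1o,\dots,o^*\Sigma_mo)\,o^* .
\]
The derived action satisfies $\|\pi(g)\|\le2(m+1)\|g\|$.

Let $g$ be the Gaussian element of the Lie algebra of $\mathbb K$ whose covariance is $1/K$ times the inner product. Let $\mathcal C=\E_g\,\pi(g)^2$, and let $\mathcal P$ be the average of $\pi$ over $\mathbb K$. The semigroup $e^{t\mathcal C}$ is an average of $\pi$ over a Brownian motion, so it is a contraction. The spectral gap and comparison with the Euclidean norm give $\|e^{t\mathcal C}-\mathcal P\|\le K^{C_m}e^{-ct}$. Integrating in $t$,
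\begin{equation}\label{cas}
\|\mathcal C^{-1}(1-\mathcal P)\|\le C_m\log N .
\end{equation}

\emph{The recursion.} Write $D_\Sigma=\partial_{\mathsf V(\cU\Sigma\cU^*)}$, and let $\hat\xi$ be the traceless part of $\cU^*\xi\cU$. We define functions $\mathsf X_m:\mathcal G\to\mathcal R_m$ by $\mathsf X_0=\cU^*M\cU$ and
\begin{equation}\label{rec}
\mathsf X_{m+1}(\cdot,\Sigma)=\E_g\,\pi(g)D_{[g,\Sigma]}\mathsf X_m'-\frac NK\,\pi([\Sigma,\hat\xi])\,\mathsf X_m',\qquad\mathsf X_m'=\mathcal C^{-1}(1-\mathcal P)\mathsf X_m .
\end{equation}
By induction these functions are equivariant: multiplying $V$ and $U$ by $\cU o\,\cU^*+1-\cU\cU^*$ replaces $\mathsf X_m$ by $\pi(o)\mathsf X_m$.

Take $\Omega=\cU g\,\cU^*$. At the point under consideration, $\psi\Omega\psi=\Omega$ and $[\Omega,H]=\cU[g,\Lambda]\cU^*$. By equivariance and Lemma \ref{lem:div}(a),
\[
\partial_{\mathsf T(\Omega)}\mathsf X_m'=D_{[g,\Lambda]}\mathsf X_m'-\pi(g)\mathsf X_m',\qquad\dv\mathsf T(\Omega)=N\Tr\big(g[\Lambda,\hat\xi]\big).
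\]
Apply \eqref{cibp} to $h=\pi(g)\mathsf X_m'$ and average over $g$. Since $\E_g[g\Tr(g[\Lambda,\hat\xi])]=-K^{-1}[\Lambda,\hat\xi]$, we obtain
\[
\E[\vartheta(1-\mathcal P)\mathsf X_m|\F]=\E[\vartheta\,\mathsf X_{m+1}(\cdot,\Lambda)|\F]+O_\prec(N^{-D}).
\]
Iterating this identity and evaluating every argument at $\Lambda$ gives
\begin{equation}\label{exp}
\E[\cU^*M\cU|\F]=\sum_{m=0}^d\E[\vartheta\,\mathcal P\mathsf X_m|\F](\Lambda,\dots,\Lambda)+\E[\vartheta\,\mathsf X_{d+1}(\Lambda,\dots,\Lambda)|\F]+O_\prec(N^{-D}).
\end{equation}

\emph{The remainder.} Let $\ell=r\delta_l$, so that $\ell\le r^4$. At the point under consideration, define
\[
|\mathsf X|_k=\sum_{j\le k}\ell^j\sup_{\|\Sigma_1\|,\dots,\|\Sigma_j\|\le1}\|D_{\Sigma_1}\cdots D_{\Sigma_j}\mathsf X\|.
\]
Since $\mathsf V$ is $r$-smooth of size $1/r$, we have $|\mathsf X_0|_k\le C_k$. By Lemma \ref{lem:div}, $\|\hat\xi\|\le2r^{1/6}$, and the derivatives of $\hat\xi$ of order $j\ge1$ are $O(r^{-1-2j})$. So $|\hat\xi|_k\le C_kr^{1/6}$. Now \eqref{cas}, \eqref{rec} and the Leibniz rule give
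\[
|\mathsf X_{m+1}|_k\le C_{k,m}\log N\Big(\frac1\ell+\frac{r^{1/6}}\delta\Big)|\mathsf X_m|_{k+1}.
\]
We have $\|\Lambda\|\le\delta$ and $\delta/\ell=C_1r$. Hence $\|\mathsf X_m(\Lambda,\dots,\Lambda)\|\le C_mr^{m/7}$. For $d\ge70/\mathfrak a$, the remainder in \eqref{exp} is $O(N^{-10})$.

\emph{The main terms.} The tensor $\E[\vartheta\,\mathcal P\mathsf X_m|\F]$ is invariant under $\mathbb K$, and $\mathbb K$ contains every permutation matrix up to the sign of one column. So the $j$-th diagonal entry of its value at $(\Lambda,\dots,\Lambda)$ is obtained, for every $j$, from one and the same polynomial of degree at most $m$. This polynomial is evaluated at $\la_j$ and at the other eigenvalues of the window, and it is symmetric in the latter.

A power sum of the other eigenvalues is the full power sum minus a power of $\la_j$. The entry is therefore a polynomial in $\la_j$ of degree at most $m$, with $\F$-measurable coefficients that do not depend on $j$. Taking diagonal entries in \eqref{exp} proves the theorem. \qed

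\end{document}
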